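\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
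\newcommand{\bc}{\mathbf c}
\newcommand{\ua}{\underline\alpha}
\newcommand{\ub}{\underline\beta}
\newcommand{\ug}{\underline\gamma}
\newcommand{\wA}{\widehat A}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Heat kernel, large-time expansions, and small representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Song and Tang found the leading term, for large time $t$, of the $G$-trace of the heat operator on a homogeneous vector bundle over a symmetric space $G/K$. We give an exact finite formula for this trace. It yields a complete asymptotic expansion and evaluates their leading constant as a product over roots. We then extend their theorem to the heat kernel itself, uniformly at distance $o(t)$ from the diagonal. The group $G$ need not be linear.
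\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Background}
This article describes the large-time behavior of the heat kernel on every irreducible homogeneous vector bundle over a symmetric space of nonpositive curvature, both on the diagonal and at sublinear distance from it.

Let $G$ be a connected real reductive group with maximal compact subgroup $K$ and Cartan decomposition $\fg=\fp\oplus\fk$. Let $X=G/K$ and $m=\dim X$. An irreducible unitary representation $(\tau,E)$ of $K$ defines a bundle $G\times_KE$, on whose sections the Casimir acts as a generalised Laplacian $C^{\fg,X}$. The operator $\exp(-tC^{\fg,X}/2)$ is given by a kernel $p_t:G\to\End(E)$, and its $G$-trace is
\[
\Theta_E(t)=\Tr_G\left[\exp\left(-\tfrac t2C^{\fg,X}\right)\right]=\Tr[p_t(1)].
\]

For trivial $E$, the asymptotics of $p_t$ are due to Anker and Ji \cite{AJ}. For differential forms, the large-time behavior of the trace was studied by Lohou\'e and Mehdi \cite{LM} and by Olbrich \cite{Ol}. For general bundles, Carron \cite{Car} proved off-diagonal upper bounds and Bamler \cite{Ba} proved $L^1$ estimates.

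The closest work to ours is that of Shen, Song and Tang \cite[Theorem 0.1]{SST}. Starting from Bismut's formula \cite{B}, they show that for linear $G$,
\begin{equation}\label{eq:SST}
\Theta_E(t)\sim\ua_0\,t^{\ub_1}e^{\ug_2t},\qquad t\to\infty,
\end{equation}
where $\ug_2$ is governed by Vogan's Lambda map \cite{V}. Their constant $\ua_0$ contains an integral over the Lie algebra of a compact group and an integral over a cone, and they point to its evaluation as a difficult problem. They estimate the remainder only when $\ub_1=0$, which is the case of the discrete series.

\subsection{The heat kernel and Flensted-Jensen's duality}
Flensted-Jensen \cite{FJ78} expressed the scalar heat kernel of $X$ as an integral of the elementary heat kernel of the symmetric space of $G_\bC$. We use the analogous formula for bundles. At the identity it is Bismut's formula. At every point $e^V$, $V\in\fp$, its integrand is a positive definite endomorphism of $E$, so that Harnack inequalities apply.

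The other tool is the zonotope
\begin{equation}\label{eq:Z}
\cZ=\Big\{\sum_{\beta\in R(\fp)}s_\beta\beta:\ 0\le s_\beta\le\tfrac12\Big\},
\end{equation}
where $R(\fp)$ is the set of nonzero weights of $K$ in $\fp_\bC$. Let $\mu$ be the highest weight of $E$ plus $\varrho^\fk$, and let $\Lambda$ be the difference between $\mu$ and the point of $\cZ$ nearest to $\mu$. The centraliser $L$ of $\Lambda$ is quasi-split, and both problems reduce to $L$.

\subsection{Main results}
Let $r$ be the real rank of $L$, and $\Sigma$ its system of indivisible restricted roots. In Sections \ref{S2} and \ref{S3}, we attach to $E$ a root system $\Sigma_\sigma\subset\Sigma$, elementary constants $\kappa_\alpha$, and an elementary Gaussian integral $\cB_E(t)$ over $\bR^r$.

\begin{thm}[Theorems \ref{thm:exact} and \ref{thm:exp}]\label{thm:A}
For all $t>0$, $\Theta_E(t)$ is the sum of $\cB_E(t)$ and of a finite integral combination of functions $\cB_{E'}(t)$ of strictly smaller exponential rate. There is $\epsilon>0$ such that as $t\to\infty$,
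\[
\Theta_E(t)=\cB_E(t)\left(1+\cO(e^{-\epsilon t})\right),\qquad
\cB_E(t)\sim\ua\,t^{\ub}e^{\ug t}\Big(1+\sum_{j\ge1}a_jt^{-j}\Big).
\]
The $a_j$ are explicit, $\ub=-\frac12(r+|\Sigma_\sigma|)$, and
\[
\ua=\frac{\pi_\fu(\Lambda)}{(2\pi)^{m/2}}\,\frac{\pi^{\fk_L}(\mu)}{\pi^\fk(\varrho^\fk)}\,\frac{\cM(\Sigma_\sigma,2)}{\cM(\Sigma,d)}\prod_{\alpha\in\Sigma_+}\kappa_\alpha .
\]
Here $\pi_\fu,\pi^{\fk_L},\pi^\fk$ are products of roots, and $\cM$ is the product of Gamma factors \eqref{eq:MM}.
\end{thm}

For linear $G$, this evaluates the constant $\ua_0$ of \eqref{eq:SST}. Our second result contains \eqref{eq:SST} as the case $V=0$.

\begin{thm}[Theorem \ref{thm:kernel}]\label{thm:B}
Let $\Phi_t(V)$ be the positive definite endomorphism of $E$ given by the explicit integral \eqref{eq:Phit}. If $t\to\infty$ and $|V|/t\to0$, then
\[
\Phi_t(V)^{-1/2}\,p_t(e^V)\,\Phi_t(V)^{-1/2}=\frac{\ua\,t^{\ub}e^{\ug t}}{\dim E}\,\big(1+o(1)\big).
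\]
For $|V|=o(\sqrt t)$, one may replace $\Phi_t(V)$ by a function $\Phi_\infty(V)$ independent of $t$.
\end{thm}

The error is relative, so the theorem gives an equivalent of $\la p_t(e^V)v,v\ra$ for every vector $v\neq0$. The condition $|V|=o(t)$ cannot be dropped (Remark \ref{re:range}). We do not determine the asymptotics when $|V|/t$ stays away from $0$.

Unlike \cite{SST}, we use Harish-Chandra's Plancherel theorem, though only for $L$ and a representation of $K\cap L$ which is small in Vogan's sense. As noted in \cite{SST}, the general shape of the asymptotics of $\Theta_E$ also follows from the Plancherel theorem for $G$. What Theorem \ref{thm:A} adds is the computation of all terms from the highest weight of $E$.

Several ideas are borrowed. The reduction to quasi-split groups is Vogan's \cite{V}, and appears for the leading term of the trace in \cite[Section 4.2]{SST}. The induction by a zonotope and a Koszul complex is modelled on work of \v Spenko and Van den Bergh \cite{SV} in invariant theory. The function $\Phi_\infty$ generalises the integrals of Flensted-Jensen \cite{FJ80} for the discrete series. Reaching the walls of a Weyl chamber by Harnack's inequality is an idea of Anker and Ji \cite{AJ2}.

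\subsection{Organisation of the article}
Section \ref{S1} establishes the integral formula for $p_t$, and Section \ref{S2} contains the constructions with roots. The main theorems are stated in Section \ref{S3} and illustrated in Section \ref{S4}. Theorem \ref{thm:A} is proved in Section \ref{S5}, and Theorem \ref{thm:B} in Section \ref{S6}.

\section{A geometric formula for the heat kernel}\label{S1}
In this section, we write $p_t$ as an integral with positive integrand. Section \ref{s11} fixes the notation, Section \ref{s12} recalls Flensted-Jensen's duality, and Section \ref{s13} gives the formula.

\subsection{Notation}\label{s11}
Let $G$ be a connected Lie group with reductive Lie algebra, whose semisimple part has finite centre. Let $\theta$ be a Cartan involution, with fixed group $K$. Fix an invariant and $\theta$-invariant symmetric form on $\fg$, positive on $\fp$ and negative on $\fk$. Its complex bilinear extension $\la\cdot,\cdot\ra$ is Euclidean on $\fg_0=\fp\oplus i\fk$, and serves to identify vectors with linear forms. Haar measures of compact groups have mass one. The letters $C,c$ denote positive constants depending only on $G$, the form, and $E$.

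If $Q$ is an invariant polynomial on $\fg_\bC$, let $Q^\natural$ be the central element of the enveloping algebra which acts by $Q(\xi)$ in infinitesimal character $\xi$. The Casimir $C^\fg$ corresponds to $c_\fg-\la\xi,\xi\ra$, where $c_\fg$ is the squared length of the half sum of positive roots of $\fg_\bC$.

A function $\phi:G\to\End(E)$ is \emph{spherical} if $\phi(kgk')=\tau(k)\phi(g)\tau(k')$ for $k,k'\in K$. The heat operator is $f\mapsto\int_Gp_t(g^{-1}g')f(g')dg'$, where $p_t$ is spherical and $dg'$ lifts the Riemannian volume of $X$. By Schur's lemma, $p_t(1)$ is the scalar $\Theta_E(t)/\dim E$.

Let $T\subset K$ be a maximal torus, and $\ft_0=i\ft$. For a $\ft$-module $\fv$, let $R(\fv)$ be its nonzero weights, with multiplicity, and $\varrho(\fv)$ their half sum. Fix positive roots $R_+(\fk)$, with half sum $\varrho^\fk$ and product $\pi^\fk$. Let $W(\fk)$ be the Weyl group. Then
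\begin{equation}\label{eq:vol}
\vol(K/T)=(2\pi)^{|R_+(\fk)|}/\pi^\fk(\varrho^\fk).
\end{equation}
Let $\lambda$ be the highest weight of $E$, and $\mu=\lambda+\varrho^\fk$. For $Y\in\fg_0$ preserving $\fv_\bC$, put
\[
\wA_\fv(Y)={\det}^{1/2}\left(\frac{\ad(Y)/2}{\sinh(\ad(Y)/2)}\Big|_{\fv_\bC}\right),\qquad
g_t(Y)=(2\pi t)^{-\dim\fg/2}e^{-|Y|^2/2t}.
\]
For $Y\in i\fk$, let $\Tr^+_\fv(Y)$ be the sum of the positive eigenvalues of $\ad(Y)$ on $\fv_\bC$. For $\fv=\fp,\fk$, we have
\begin{equation}\label{eq:Abound}
\wA_\fv(Y)\le C(1+|Y|)^Ce^{-\Tr_\fv^+(Y)/2}.
\end{equation}

\subsection{The dual symmetric space}\label{s12}
Let $G_\bC$ and $K_\bC$ be the simply connected groups with Lie algebras $\fg_\bC$ and $\fk_\bC$. Let $g\mapsto g^*$ be the antiholomorphic anti-involution of $G_\bC$ which fixes $P=\exp\fg_0$. The group $G_\bC$ acts on $P$ by $g\cdot x=gxg^*$. With the invariant metric equal to $\la\cdot,\cdot\ra$ at $1$, $P$ is a symmetric space of nonpositive curvature. We write $d(\cdot,\cdot)$ for its distance.

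The submanifold $P_K=\exp(i\fk)$ is totally geodesic. Its normal exponential map
\begin{equation}\label{eq:Mostow}
(Y,V)\in i\fk\times\fp\longmapsto x=e^{Y/2}e^Ve^{Y/2}\in P
\end{equation}
is a diffeomorphism, and $d(x,P_K)=|V|$. If $\phi$ is spherical, put
\[
\wt\phi(x)=e^{\tau(Y)/2}\phi(e^V)e^{\tau(Y)/2}.
\]
This is a bijection from spherical functions onto the functions on $P$ which are \emph{equivariant}, meaning that $\wt\phi(k\cdot x)=\tau(k)\wt\phi(x)\tau(k)^*$ for $k\in K_\bC$.

Since $P$ is totally real of maximal dimension in $G_\bC$, the holomorphic bi-invariant operator $Q^\natural$ induces a $G_\bC$-invariant operator on $P$. In particular, $-C^\fg$ induces the Laplacian $\Delta^P$. The following result is due to Flensted-Jensen \cite{FJ78,FJ80}.

\begin{prop}\label{prop:dual}
If $\phi$ is smooth and spherical, then $\wt{Q^\natural\phi}=Q^\natural\wt\phi$.
\end{prop}
\begin{proof}
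Both sides are equivariant, so we compare them at $e^V$. The complexification of \eqref{eq:Mostow} is a holomorphic chart of $G_\bC$ near $e^V$. In this chart, $G$ is locally identified with $\fk\times\fp$, and $P$ with $i\fk\times\fp$. The functions $\phi$ and $\wt\phi$ are given by the same expression, which is holomorphic in $Y$. So their Taylor series at $e^V$ are restrictions of one holomorphic formal series.
\end{proof}

If $\psi$ is a function on $\fg_0$ invariant under the stabiliser of $1\in P$, Harish-Chandra's formulas for radial parts \cite[Chapter II, \S5]{He} give, in exponential coordinates,
\begin{equation}\label{eq:radial}
Q^\natural(\wA_\fg\psi)=\wA_\fg\,Q(\partial)\psi.
\end{equation}
In particular, the kernel of $\exp(t\Delta^P/2)$ is the classical one,
\begin{equation}\label{eq:h}
h_t(1,e^Y)=e^{-c_\fg t/2}\wA_\fg(Y)g_t(Y).
\end{equation}
Since $\log\wA_\fg$ has bounded gradient,
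\begin{equation}\label{eq:grad}
|\nabla_x\log h_t(x,y)|\le C+d(x,y)/t.
\end{equation}

\subsection{The integral formula}\label{s13}
For $y=e^Y\in P_K$, put $\tau(y)=e^{\tau(Y)}$. It is positive definite.

\begin{thm}\label{thm:FJ}
For $t>0$ and $x\in P$,
\begin{equation}\label{eq:FJ}
\wt p_t(x)=\int_{P_K}h_t(x,y)\tau(y)\,dy.
\end{equation}
In particular, $\wt p_t(x)$ is Hermitian and positive definite.
\end{thm}
\begin{proof}
By \eqref{eq:h}, the integral converges with all its derivatives. It is equivariant and solves the heat equation on $P$. By Proposition \ref{prop:dual}, it equals $\wt\phi_t$, where $\phi_t$ is a spherical solution of $\partial_t\phi_t=-\frac12C^\fg\phi_t$.

The geodesics from $1$ to $e^V$ and to $e^Y$ are orthogonal, so $d(e^V,e^Y)^2\ge|V|^2+|Y|^2$. For $t$ in a bounded interval, $t^{m/2}e^{|V|^2/2t}\|\phi_t(e^V)\|$ is therefore bounded. Rescaling $Y$ by $\sqrt t$ and using dominated convergence, we get
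\begin{equation}\label{eq:small}
\lim_{t\to0}t^{m/2}\phi_t\big(e^{\sqrt tV}\big)=(2\pi)^{-m/2}e^{-|V|^2/2}.
\end{equation}
So the kernel $\phi_t$ sends a smooth compactly supported section to an $L^2$ solution of the heat equation having that section as initial value. Such a solution is unique because $X$ is complete. Hence $\phi_t=p_t$.
\end{proof}

For $\xi\in\ft_0$ and an invariant polynomial $Q$, set
\begin{equation}\label{eq:T}
\cT_t(\xi,Q)=\vol(K/T)e^{-c_\fg t/2}\int_{\ft_0}Q(Y)\pi^\fk(Y)\wA_\fp(Y)e^{\la\xi,Y\ra}g_t(Y)\,dY,
\end{equation}
and $\cT_t(\xi)=\cT_t(\xi,1)$. For $w\in W(\fk)$, we have $\cT_t(w\xi)=\det(w)\cT_t(\xi)$.

\begin{cor}\label{cor:B}
If $Q$ is invariant, homogeneous and harmonic, then
\[
\Tr\big[(Q^\natural p_t)(1)\big]=t^{-\deg Q}\,\cT_t(\mu,Q).
\]
In particular, $\Theta_E(t)=\cT_t(\mu)$.
\end{cor}
\begin{proof}
Since $Q$ is harmonic, $Q(-\partial)g_t=t^{-\deg Q}Qg_t$. By invariance and \eqref{eq:radial},
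\[
Q^\natural_xh_t(x,e^Y)|_{x=1}=t^{-\deg Q}e^{-c_\fg t/2}\wA_\fg(Y)Q(Y)g_t(Y).
\]
On $P_K$ we have $dy=\wA_\fk(Y)^{-2}dY$. So by \eqref{eq:FJ}, the trace equals
\[
t^{-\deg Q}e^{-c_\fg t/2}\int_{i\fk}Q(Y)\frac{\wA_\fp(Y)}{\wA_\fk(Y)}\Tr\big[e^{\tau(Y)}\big]g_t(Y)\,dY.
\]
Weyl's integration and character formulas turn this into $t^{-\deg Q}\cT_t(\mu,Q)$.
\end{proof}

Corollary \ref{cor:B} is the case of the identity element in the formulas of Bismut \cite[Theorem 6.1.1]{B} and Bismut--Shen \cite{BS}. The proof above does not require $G$ to be linear.

\section{The zonotope and related constructions}\label{S2}
We now attach to $E$ a subgroup $L$ and a small representation $E_L$. Section \ref{s21} studies the projection onto $\cZ$, Section \ref{s22} defines $E_L$, and Section \ref{s23} describes small representations.

\subsection{Projection onto the zonotope}\label{s21}
The polytope $\cZ\subset\ft_0$ of \eqref{eq:Z} is $W(\fk)$-invariant and orthogonal to the centre of $\fg$. Its support function is $\frac12\Tr^+_\fp$. For $\xi\in\ft_0$, define $\Lambda(\xi)$ by requiring that $\xi-\Lambda(\xi)$ be the point of $\cZ$ nearest to $\xi$. Then
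\begin{equation}\label{eq:supp}
\la\xi,Y\ra-\tfrac12\Tr^+_\fp(Y)\le\la\Lambda(\xi),Y\ra,\qquad Y\in\ft_0.
\end{equation}
Put
\[
\Lambda=\Lambda(\mu),\qquad\ug=\ug(E)=\tfrac12\left(|\Lambda|^2-c_\fg\right).
\]
By \eqref{eq:Abound}, \eqref{eq:T} and \eqref{eq:supp},
\begin{equation}\label{eq:crude}
\Theta_E(t)\le Ct^Ce^{\ug t},\qquad t\ge1.
\end{equation}

Let $L$ be the centraliser of $\Lambda$ in $G$. It is a connected group of the type considered in Section \ref{s11}, with maximal compact subgroup $K_L=K\cap L\supset T$. Its associated objects carry the index $L$. Let $\fu\subset\fg_\bC$ be the sum of the positive eigenspaces of $\ad(\Lambda)$, and put $\fu_\fp=\fu\cap\fp_\bC$, $\fu_\fk=\fu\cap\fk_\bC$. For $S\subset R(\fu_\fp)$, let $\la S\ra$ be the sum of the elements of $S$.

\begin{prop}\label{prop:Z}
The vector $\Lambda$ is $R_+(\fk)$-dominant, and
\begin{equation}\label{eq:face}
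\mu-\varrho(\fu_\fp)\in\Lambda+\cZ_L.
\end{equation}
If $S\subset R(\fu_\fp)$ is nonempty, then $|\Lambda(\mu-\la S\ra)|<|\Lambda|$.
\end{prop}
\begin{proof}
The map $\Lambda(\cdot)$ is $W(\fk)$-equivariant. Since projections onto convex sets do not increase distances, $\la\xi-\xi',\Lambda(\xi)-\Lambda(\xi')\ra\ge0$. Taking $\xi=\mu$ and $\xi'=s_\alpha\mu$ gives $\la\alpha,\Lambda\ra\ge0$ for $\alpha\in R_+(\fk)$.

The point $\zeta=\mu-\Lambda$ maximises $\la\Lambda,\cdot\ra$ on $\cZ$. So if $\zeta=\sum s_\beta\beta$ as in \eqref{eq:Z}, then $s_\beta=\frac12$ and $s_{-\beta}=0$ for $\beta\in R(\fu_\fp)$. This is \eqref{eq:face}.

Exchanging $s_\beta$ and $s_{-\beta}$ for $\beta\in S$ shows that $\zeta-\la S\ra\in\cZ$. This point is at distance $|\Lambda|$ from $\mu-\la S\ra$. It does not maximise $\la\Lambda,\cdot\ra$ on $\cZ$, so it is not the nearest point.
\end{proof}

\subsection{A representation of $K_L$}\label{s22}
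On $\fl_\bC$, put $\pi_\fu(Y)=\det(\ad(Y)|_\fu)$. This is an invariant homogeneous polynomial, and $\pi_\fu(\Lambda)>0$. It is harmonic. Indeed, on a Cartan subalgebra, the radial part of the Laplacian of $\fl$ is the flat Laplacian conjugated by the product $\pi^\fl$ of the positive roots of $\fl_\bC$. And $\pi^\fl\pi_\fu$ is the product of the positive roots of $\fg_\bC$, which is harmonic.

After replacing $L$ by a connected double cover if needed, $\det(\Ad|_\fu)$ has a square root $\chi$. We also write $\chi(e^Y)=\exp(\frac12\Tr[\ad(Y)|_\fu])$ on $P_L=\exp\fl_0\subset P$.

Let $E_L\subset E$ be the eigenspace of $\tau(\Lambda)$ for its largest eigenvalue. It is an irreducible $K_L$-module of highest weight $\lambda$. We equip it with the twisted action
\begin{equation}\label{eq:tauL}
\tau_L=\tau|_{E_L}\otimes\det(\Ad|_{\fu_\fk})\otimes\chi^{-1}.
\end{equation}
Since $R_+(\fk)=R_+(\fk_L)\sqcup R(\fu_\fk)$, the parameter of $\tau_L$ is $\mu_L=\mu-\varrho(\fu_\fp)$. As $\varrho(\fu_\fp)$ is orthogonal to the roots of $\fk_L$,
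\begin{equation}\label{eq:dim}
\dim E_L=\pi^{\fk_L}(\mu)/\pi^{\fk_L}(\varrho^{\fk_L}).
\end{equation}

We call $E$ \emph{small} if $\Lambda$ is central, that is, if $L=G$. Since $\Lambda\perp\cZ_L$, \eqref{eq:face} shows that $\Lambda_L(\mu_L)=\Lambda$. So $E_L$ is always small for $L$.

\subsection{Small representations}\label{s23}
In this subsection, $E$ is small. Let $\fa\subset\fp$ be maximal abelian, of dimension $r$. Let $M$ be its centraliser in $K$, $W$ its Weyl group, and $\Sigma\supset\Sigma_+$ the indivisible restricted roots and a positive system. For $\alpha\in\Sigma$, let $\fg^\alpha$ be the simple subalgebra generated by the root spaces of $\pm\alpha$, and let $d_\alpha$ be the sum of the multiplicities of $\alpha$ and $2\alpha$.

If $d_\alpha=1$, then $\fg^\alpha\simeq\mathfrak{sl}(2,\bR)$. Let $J_\alpha\in\fk\cap\fg^\alpha$ correspond to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $w_\alpha=\exp(\frac\pi2J_\alpha)$ represents $s_\alpha$, and $w_\alpha^2\in M$.

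Write $E=\bigoplus_\sigma E_\sigma$ for the decomposition into nonzero $M$-isotypic components, with projections $\pr_\sigma$. The next statement belongs to Vogan's theory \cite{V}. We give a direct proof from our definition.

\begin{prop}\label{prop:small}
\leavevmode
\begin{enumerate}
\item[a)] The algebra $\fm$ is abelian and acts on $E$ through $\Lambda$. Thus $\fg$ is quasi-split, and $\fg^\alpha$ is $\mathfrak{sl}(2,\bR)$, $\mathfrak{sl}(2,\bC)$ or $\mathfrak{su}(2,1)$, according as $d_\alpha=1,2$ or $3$.
\item[b)] If $d_\alpha>1$, then $\fk\cap\fg^\alpha$ acts trivially. If $d_\alpha=1$, there is $z_\alpha=z_\alpha(\sigma)\in[0,1]$ with $\tau(J_\alpha)^2=-z_\alpha^2$ on $E_\sigma$, and $\tau(J_\alpha)E_\sigma\subset E_{s_\alpha\sigma}$.
\item[c)] The group $W$ permutes the $E_\sigma$ transitively.
\item[d)] The set $\Sigma_\sigma=\Sigma\setminus\{\alpha:d_\alpha=1,\ z_\alpha(\sigma)=1\}$ is a root system.
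\end{enumerate}
\end{prop}
\begin{proof}
For dominant $Y\in\ft_0$, the largest eigenvalue of $\tau(Y)$ is $\la\mu,Y\ra-\frac12\Tr^+_\fk(Y)$. Since $\Lambda$ is central, \eqref{eq:supp} and conjugation by $K$ give
\begin{equation}\label{eq:ineq}
\tau(Y)-\la\Lambda,Y\ra\le\tfrac12\left(\Tr^+_\fp(Y)-\Tr^+_\fk(Y)\right),\qquad Y\in i\fk.
\end{equation}
Let $\fp'\oplus\fk'$ be the centraliser of some $H\in\fa$. Then $\ad(H)$ is an isomorphism of $\fk'$-modules $\fk/\fk'\to\fp/\fp'$. So for $Y\in i\fk'$, we may replace $\fp,\fk$ by $\fp',\fk'$ in \eqref{eq:ineq}.

Take $H$ regular. For $Y\in i\fm$, the right side of \eqref{eq:ineq} is $-\frac12\Tr^+_\fm(Y)\le0$. Applying this to $\pm Y$ gives $\tau(Y)=\la\Lambda,Y\ra$ and $\ad(Y)|_\fm=0$. This proves a).

If $d_\alpha>1$, then $\fm\cap\fg^\alpha$ acts trivially, because $\Lambda\perp[\fg,\fg]$. It generates $\fk\cap\fg^\alpha\simeq\mathfrak{su}(2)$ or $\mathfrak u(2)$ as an ideal, so this algebra acts trivially too.

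If $d_\alpha=1$, take $H$ generic in $\ker\alpha$ and $Y=\pm iJ_\alpha$. The right side of \eqref{eq:ineq} is $1$, so the eigenvalues of $\tau(J_\alpha)$ are of the form $iz$ with $|z|\le1$. Since $\Ad(M)J_\alpha\subset\{\pm J_\alpha\}$, the element $w_\alpha^2+w_\alpha^{-2}$ is central in the group algebra of $M$. It is thus scalar on $E_\sigma$, and its value $2\cos\pi z$ determines $|z|=z_\alpha$. On $E_\sigma$, $\tau(J_\alpha)$ is then a multiple of $\tau(w_\alpha)-\tau(w_\alpha)^{-1}$. This proves b).

The function $z\mapsto e^{i\pi z/2}$ is injective on $[-1,1]$, so $\tau(J_\alpha)$ is a polynomial in $\tau(w_\alpha)$. As $\fk$ is spanned by $\fm$ and the $\fk\cap\fg^\alpha$, a subspace of $E$ stable under the normaliser of $\fa$ is stable under $K$. This proves c).

Let $\alpha\in\Sigma_\sigma$. If $d_\alpha>1$, a representative of $s_\alpha$ acts trivially on $E$. If $d_\alpha=1$, then $2\cos(\pi z_\alpha/2)\,\tau(w_\alpha)=1+\tau(w_\alpha^2)$ on $E_\sigma$, and the cosine is not zero. In both cases $s_\alpha\sigma=\sigma$. Since $w\Sigma_\sigma=\Sigma_{w\sigma}$ for $w\in W$, we get d).
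\end{proof}

If $G$ is linear, then $w_\alpha^4=1$, so $z_\alpha\in\{0,1\}$.

Write $g=\mathbf k(g)e^{\mathbf h(g)}n$ for the Iwasawa decomposition, and $\varrho_\fa$ for the half sum of the positive restricted roots, with multiplicity. For $\nu\in\fa$, define the Eisenstein integrals
\begin{equation}\label{eq:Eis}
\cE_\sigma(\nu,g)=\int_K\tau(\mathbf k(gk))\pr_\sigma\tau(k)^{-1}e^{\la i\nu-\varrho_\fa,\mathbf h(gk)\ra}dk,\qquad
\Phi(g)=\sum_\sigma\cE_\sigma(0,g).
\end{equation}
They are spherical, $\cE_\sigma(\nu,\cdot)$ has infinitesimal character $\Lambda+i\nu$, and $\Phi(1)=1$.

\section{Statement of the main results}\label{S3}
Let $E$ be any irreducible representation of $K$. We apply Section \ref{s23} to $(L,E_L)$. So $\fa,r,\Sigma,d_\alpha$ now refer to $L$, and $z_\alpha,\Sigma_\sigma$ refer to one fixed isotypic component of $E_L$. By Proposition \ref{prop:small} c), its choice does not affect the results.

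For $\nu\in\fa$, put $\nu_\alpha=\la\nu,\alpha\ra/|\alpha|^2$. Define even functions $f_\alpha$ and constants $\kappa_\alpha$ by the following table.
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c|c}
&d_\alpha=1,\ z_\alpha<1&d_\alpha=1,\ z_\alpha=1&d_\alpha=2&d_\alpha=3\\ \hline
f_\alpha(s)&\dfrac{s\sinh2\pi s}{\cosh2\pi s+\cos\pi z_\alpha}&s\coth\pi s&s^2&s^3\coth(\pi s/2)\\
\kappa_\alpha&\pi/\cos^2(\pi z_\alpha/2)&1/\pi&1&2/\pi
\end{array}
\]
As $s\to0$, $f_\alpha(s)\sim\kappa_\alpha s^2$ if $\alpha\in\Sigma_\sigma$, and $f_\alpha(s)\to\kappa_\alpha$ otherwise. As $|s|\to\infty$, $f_\alpha(s)\sim|s|^{d_\alpha}$.

For any reduced root system $\Sigma\subset\fa$ and any Weyl invariant function $d\ge0$ on it, the Macdonald--Mehta integral is given by the formula of Macdonald \cite{Mac} and Opdam \cite[Theorem 6.4]{Op},
\begin{equation}\label{eq:MM}
\cM(\Sigma,d):=\int_\fa\prod_{\alpha\in\Sigma_+}|\nu_\alpha|^{d_\alpha}\frac{e^{-|\nu|^2/2}d\nu}{(2\pi)^{r/2}}
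=\prod_{\alpha\in\Sigma_+}\frac{\Gamma(1+\frac{d_\alpha}2+e_\alpha)}{(2|\alpha|^2)^{d_\alpha/2}\,\Gamma(1+e_\alpha)},
\end{equation}
where $e_\alpha=\frac12\sum_{\beta\in\Sigma_+}d_\beta\la\beta,\alpha\ra/|\alpha|^2$.

\begin{defin}
Set
\[
F_E(\nu)=\frac{\pi^{\fk_L}(\mu)}{\pi^\fk(\varrho^\fk)}\,\frac{\pi_\fu(\Lambda+i\nu)}{(2\pi)^{m/2}\cM(\Sigma,d)}\prod_{\alpha\in\Sigma_+}f_\alpha(\nu_\alpha),\qquad
\cB_E(t)=e^{\ug t}\int_\fa F_E(\nu)\frac{e^{-t|\nu|^2/2}d\nu}{(2\pi)^{r/2}}.
\]
Empty products are $1$, and if $r=0$ the integral is the value at $0$.
\end{defin}

Let $S\subset R(\fu_\fp)$. If $\mu-\la S\ra$ is orthogonal to a root of $\fk$, put $\varepsilon_S=0$. Otherwise, let $w\in W(\fk)$ make it dominant, put $\varepsilon_S=\det w$, and let $E^S$ be the representation of highest weight $w(\mu-\la S\ra)-\varrho^\fk$.

\begin{thm}\label{thm:exact}
For all $t>0$,
\begin{equation}\label{eq:exact}
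\Theta_E(t)=\cB_E(t)-\sum_{S\ne\varnothing}(-1)^{|S|}\varepsilon_S\,\Theta_{E^S}(t),
\end{equation}
and $\ug(E^S)<\ug(E)$ in every nonzero term of the sum. By iteration, there are integers $n(E,E')$, almost all zero, such that
\begin{equation}\label{eq:finite}
\Theta_E(t)=\cB_E(t)+\sum_{\ug(E')<\ug(E)}n(E,E')\,\cB_{E'}(t).
\end{equation}
If $\ug'$ is the largest $\ug(E^S)$ occurring in the sum \eqref{eq:exact}, then $\Theta_E(t)=\cB_E(t)+\cO(e^{\ug't})$ as $t\to\infty$.
\end{thm}
\begin{proof}
See Section \ref{s52}.
\end{proof}

\begin{thm}\label{thm:exp}
Put $q=|\Sigma_\sigma|/2$. As $t\to\infty$, there is an asymptotic expansion
\[
\Theta_E(t)\sim\ua\,t^{\ub}e^{\ug t}\Big(1+\sum_{j\ge1}a_jt^{-j}\Big),
\]
where $\ub=-\frac r2-q$ and, with $\Delta$ the Laplacian of $\fa$,
\begin{equation}\label{eq:alpha}
\ua=\frac{\pi_\fu(\Lambda)}{(2\pi)^{m/2}}\,\frac{\pi^{\fk_L}(\mu)}{\pi^\fk(\varrho^\fk)}\,\frac{\cM(\Sigma_\sigma,2)}{\cM(\Sigma,d)}\prod_{\alpha\in\Sigma_+}\kappa_\alpha,\qquad
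a_j=\frac{q!}{2^j(q+j)!}\,\frac{\Delta^{q+j}F_E(0)}{\Delta^qF_E(0)}.
\end{equation}
If every $d_\alpha$ equals $2$, the series is finite and the relative error is exponentially small.
\end{thm}
\begin{proof}
See Section \ref{s53}.
\end{proof}

We turn to the kernel. Every $x\in P$ can be written uniquely as $x=n\cdot\ell(x)$, with $n\in\exp\fu$ and $\ell(x)\in P_L$. The horospherical projection $\ell$ does not increase distances. Let $\Phi^L$ be the function \eqref{eq:Eis} for $(L,E_L)$. We view its values as endomorphisms of $E$ vanishing on $E_L^\perp$.

\begin{defin}
For $V\in\fp$ and $k\in K$, put $x_k=\ell(k^{-1}\cdot e^V)$. For $0<t\le\infty$, set
\begin{equation}\label{eq:Phit}
\Phi_t(V)=\frac{\dim E}{\dim E_L}\int_K\chi(x_k)\,e^{-d(x_k,P_{K_L})^2/2t}\;\tau(k)\,\wt{\Phi^L}(x_k)\,\tau(k)^{-1}\,dk.
\end{equation}
\end{defin}

If $E$ is small, this is simply $\Phi_t(V)=e^{-|V|^2/2t}\Phi(e^V)$. Below, inequalities between endomorphisms are inequalities of Hermitian forms.

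\begin{thm}\label{thm:kernel}
We have $\Phi_t(0)=1$ and
\begin{equation}\label{eq:Phibd}
e^{-C|V|}\le\Phi_\infty(V),\qquad e^{-|V|^2/2t}\Phi_\infty(V)\le\Phi_t(V)\le\Phi_\infty(V).
\end{equation}
For every $\delta>0$, there is $\epsilon>0$ such that if $t\ge1/\epsilon$ and $|V|\le\epsilon t$, then
\begin{equation}\label{eq:kernel}
(1-\delta)\,p_t(1)\,\Phi_t(V)\le p_t(e^V)\le(1+\delta)\,p_t(1)\,\Phi_t(V).
\end{equation}
\end{thm}
\begin{proof}
See Section \ref{s63}.
\end{proof}

\begin{re}\label{re:range}
For trivial $E$ on the hyperbolic plane, the asymptotics of \cite[Theorem 5.1.1]{AJ} contain a further factor, coming from the $\bc$-function, which is a nonconstant function of $|V|/t$. So the relative error in \eqref{eq:kernel} does not tend to $0$ uniformly on any region $|V|\le\epsilon t$ with $\epsilon$ fixed.
\end{re}

\section{Applications of the main results}\label{S4}
We compare our constants with those of \cite{SST} in Section \ref{s41}, describe the spectral measure in Section \ref{s42}, and give examples in Section \ref{s43}.

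\subsection{The constants of Shen, Song and Tang}\label{s41}
Let $G$ be linear. Comparing Theorem \ref{thm:exp} with \eqref{eq:SST}, we get $(\ua_0,\ub_1,\ug_2)=(\ua,\ub,\ug)$.

Moreover, $\Lambda$ is the value of Vogan's Lambda map at $\lambda+2\varrho^\fk$. To see this, note that by \eqref{eq:supp},
\[
\la\mu,Y\ra-\tfrac12\Tr^+_\fp(Y)-\tfrac12|Y|^2\le\tfrac12|\Lambda|^2-\tfrac12|Y-\Lambda|^2.
\]
On the chamber $C_+(\fg)$ of \cite[Section 3]{SST}, the left side is $\la\lambda+2\varrho^\fk-\varrho^\fg,Y\ra-\frac12|Y|^2$. Its maximum on this chamber is attained at Vogan's vector, and equals $\ug_2+c_\fg/2=\frac12|\Lambda|^2$. So that vector is $\Lambda$.

If $r=0$, then $\fl=\ft$ and $\cB_E(t)=\ua e^{\ug t}$. Theorem \ref{thm:exact} then gives the second part of \cite[Theorem 0.1]{SST}, with the explicit exponent $\epsilon_0=\ug-\ug'$.

\subsection{The spectral measure}\label{s42}
Let $\mathbf m$ be the $G$-spectral measure of $C^{\fg,X}$, so that $\Theta_E(t)=\int e^{-ts/2}d\mathbf m(s)$.

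\begin{cor}
On $(-\infty,-2\ug')$, $\mathbf m$ is the image of $(2\pi)^{-r/2}F_E(\nu)d\nu$ under the map $\nu\mapsto|\nu|^2-2\ug$. As $s\to0^+$,
\[
\mathbf m\big([-2\ug,-2\ug+s]\big)\sim\frac{\ua}{\Gamma(1-\ub)}\left(\frac s2\right)^{-\ub}.
\]
\end{cor}
\begin{proof}
The first claim follows from \eqref{eq:exact} and \eqref{eq:crude}, since the Laplace transform is injective. The second follows from Theorem \ref{thm:exp} and Karamata's theorem.
\end{proof}

\subsection{Examples}\label{s43}

\begin{exa}
Let $G$ be a finite cover of ${\rm SL}(2,\bR)$, with roots of length $2$, and let $\lambda\ge0$. Then $\cZ=[-1,1]$. If $\lambda\le1$, then $E$ is small and $z_\alpha=\lambda$, so
\[
(\ua,\ub)=\left(\frac{\sqrt\pi}{4\sqrt2\cos^2(\pi\lambda/2)},-\frac32\right)\ \text{ if }\lambda<1,\qquad
(\ua,\ub)=\left(\frac1{\sqrt2\,\pi^{3/2}},-\frac12\right)\ \text{ if }\lambda=1.
\]
For $\lambda=0,1$, these are the values in \cite[Section 1.6]{SST}. If $\lambda>1$, then $\Phi_t(V)=(\cosh|V|)^{-\lambda}$, and \eqref{eq:exact} reads $\Theta_\lambda(t)=\frac{\lambda-1}\pi e^{\ug t}+\Theta_{\lambda-2}(t)$. For $\lambda>3$, the remainder has exactly the order $e^{\ug't}$.
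\end{exa}

\begin{exa}
Let $X$ be the hyperbolic $5$-space of curvature $-1$, and $E$ trivial. Then $\mu=(\frac32,\frac12)$, $\cZ=[-\frac12,\frac12]^2$, $\Lambda=(1,0)$ and $\fl=\mathfrak{so}(2)\oplus\mathfrak{so}(3,1)$. We find $F_E(\nu)=\frac13(2\pi)^{-5/2}\nu^2(1+\nu^2)$, and the sum in \eqref{eq:exact} vanishes. This recovers the classical formula $\Theta_E(t)=(2\pi t)^{-5/2}e^{-2t}(1+t/3)$.
\end{exa}

\begin{exa}
Let $G={\rm SL}(n,\bR)$ with the trace form, and $E=\bigwedge^k\bC^n$ with $2k<n$. Then $E$ is small, $\Sigma_\sigma$ has type $A_{k-1}\times A_{n-k-1}$, and $q=\binom k2+\binom{n-k}2$. We get $\ub=-\frac{n-1}2-q$ and
\[
\ua=\binom nk(2\pi)^{-m/2}\left(\frac\pi2\right)^{q-k(n-k)}\ \prod_{j=1}^kj!\ \prod_{j=1}^{n-k}j!\ \prod_{j=1}^n\frac{\Gamma(3/2)}{\Gamma(1+j/2)}.
\]
\end{exa}

\section{Large-time behavior of the $G$-trace}\label{S5}
This section proves Theorems \ref{thm:exact} and \ref{thm:exp}. Small representations are treated in Section \ref{s51}. The general case is reduced to them in Section \ref{s52}, and the expansion is derived in Section \ref{s53}.

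\subsection{The case of a small representation}\label{s51}
We use the following classical results \cite{HC}, \cite{Cam}, \cite[Section 9.1]{W}.

\smallskip
\noindent(P1) \emph{Plancherel formula.} We have
\[
p_t(g)=\frac1{\dim E}\sum_{M',\sigma}\int_{\fa'}e^{t(|\lambda_\sigma|^2-|\nu|^2-c_\fg)/2}\,\phi_{\sigma,\nu}(g)\,m_\sigma(\nu)\,d\nu .
\]
Here $M'A'N'$ runs over the cuspidal parabolic subgroups up to association, and $\sigma$ over the discrete series of $M'$. The infinitesimal character $\lambda_\sigma$ is regular for $\fm'$, and $m_\sigma>0$ almost everywhere. Also $\phi_{\sigma,\nu}(g)=\sum_jT_j^*\pi_{\sigma,\nu}(g)T_j$, where $\pi_{\sigma,\nu}$ is unitarily induced from $\sigma\otimes e^{i\nu}$, and the $T_j$ are isometric $K$-embeddings of $E$ which decompose its $E$-isotypic component orthogonally. Their number does not depend on $\nu$.

\smallskip
\noindent(P2) \emph{Minimal principal series.} For $M'=M$, we have $\phi_{\sigma,\nu}=\frac{\dim E}{\dim\sigma}\cE_\sigma(\nu,\cdot)$. Let
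\[
\bc(\nu)=\int_{\overline N}\tau(\mathbf k(\bar n))^{-1}e^{-\la i\nu+\varrho_\fa,\mathbf h(\bar n)\ra}d\bar n,
\]
continued meromorphically. If $\bc(\nu)$ acts on $E_\sigma$ by a scalar $\bc_\sigma(\nu)$, then $m_\sigma(\nu)=c_0\dim\sigma\,|\bc_\sigma(\nu)|^{-2}$, with $c_0>0$ independent of $\sigma$.

\smallskip
\noindent(P3) \emph{Product formula} \cite{Sch}. Up to a positive constant, $\bc(\nu)$ is an ordered product, over $\alpha\in\Sigma_+$, of the same integrals for the rank one algebras $\fg^\alpha$.

\smallskip
For the rest of this subsection, $E$ is small. By Proposition \ref{prop:small} b), the rank one factors with $d_\alpha>1$ are those of the trivial representation. If $d_\alpha=1$, the factor is $\int_{-\pi/2}^{\pi/2}(\cos u)^{2i\nu_\alpha-1}e^{u\tau(J_\alpha)}du$, which is even in $\tau(J_\alpha)$. So each factor is scalar on $E_\sigma$. With $s=\nu_\alpha$, and up to positive constants, the factors for $d_\alpha=1,2,3$ are
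\begin{equation}\label{eq:c}
\frac{2^{-2is}\,\Gamma(2is)}{\Gamma\left(is+\frac{1+z_\alpha}2\right)\Gamma\left(is+\frac{1-z_\alpha}2\right)},\qquad
\frac1{is},\qquad
\frac{2^{-is}\,\Gamma(is)}{\Gamma(1+is/2)^2}.
\end{equation}
By the reflection formula, $|\bc_\sigma(\nu)|^{-2}$ is a constant multiple of $\prod_{\Sigma_+}f_\alpha(\nu_\alpha)$.

\begin{prop}\label{prop:base}
If $E$ is small, then
\begin{equation}\label{eq:inv}
p_t(g)=c_0\,e^{\ug t}\sum_\sigma\int_\fa\cE_\sigma(\nu,g)\,|\bc_\sigma(\nu)|^{-2}e^{-t|\nu|^2/2}d\nu.
\end{equation}
For every invariant polynomial $Q$,
\begin{equation}\label{eq:base}
\Tr\big[(Q^\natural p_t)(1)\big]=\frac{\dim E\;e^{\ug t}}{(2\pi)^{m/2}\cM(\Sigma,d)}\int_\fa Q(\Lambda+i\nu)\prod_{\alpha\in\Sigma_+}f_\alpha(\nu_\alpha)\frac{e^{-t|\nu|^2/2}d\nu}{(2\pi)^{r/2}}.
\end{equation}
\end{prop}
\begin{proof}
At $g=1$, all terms in (P1) have nonnegative trace. By \eqref{eq:crude}, a nonzero term satisfies $|\lambda_\sigma|\le|\Lambda|$. The centre of $\fg$ meets $\fk$ in a subalgebra which acts on $\pi_{\sigma,\nu}$ as it does on $E$. So the central component of $\lambda_\sigma$ is that of $\mu$, namely $\Lambda$. Hence $\lambda_\sigma=\Lambda$. This vector is both central and regular for $\fm'$, so $\fm'$ is abelian and the parabolic subgroup is minimal. Now (P2) gives \eqref{eq:inv}.

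Apply $Q^\natural$ to \eqref{eq:inv} and take the trace at $1$, where $\Tr\cE_\sigma(\nu,1)=\dim E_\sigma$. By Proposition \ref{prop:small} c), all $\sigma$ contribute equally. This proves \eqref{eq:base} up to a constant factor independent of $Q$ and $t$.

To find that factor, take $Q=1$ and let $t\to0$. By \eqref{eq:small}, the left side is equivalent to $\dim E\,(2\pi t)^{-m/2}$. So is the right side, because $f_\alpha(s)\sim|s|^{d_\alpha}$ at infinity and $m=r+\sum_{\Sigma_+}d_\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}\label{s52}
On $\ft_0$, we have
\[
\pi^\fk(Y)\wA_\fp(Y)e^{\la\mu,Y\ra}\prod_{\beta\in R(\fu_\fp)}\left(1-e^{-\la\beta,Y\ra}\right)=\pi_\fu(Y)\,\pi^{\fk_L}(Y)\,\wA_{\fp_L}(Y)\,e^{\la\mu_L,Y\ra},
\]
and $g_t=(2\pi t)^{-\dim\fu}g_t^L$. We expand the product and integrate. By \eqref{eq:T},
\[
\sum_{S\subset R(\fu_\fp)}(-1)^{|S|}\cT_t(\mu-\la S\ra)=\frac{\vol(K/T)}{\vol(K_L/T)}\,\frac{e^{-(c_\fg-c_\fl)t/2}}{(2\pi t)^{\dim\fu}}\,\cT^L_t(\mu_L,\pi_\fu).
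\]
The polynomial $\pi_\fu$ is harmonic of degree $\dim\fu$, and $\dim\fu_\fp=(m-m_L)/2$. By \eqref{eq:vol} and Corollary \ref{cor:B} for $L$, the right side is
\[
\frac{\pi^{\fk_L}(\varrho^{\fk_L})}{\pi^\fk(\varrho^\fk)}\,\frac{e^{-(c_\fg-c_\fl)t/2}}{(2\pi)^{(m-m_L)/2}}\,\Tr\big[(\pi_\fu^\natural p^L_t)(1)\big].
\]
By \eqref{eq:dim} and by \eqref{eq:base} for $(L,E_L)$, this equals $\cB_E(t)$.

Since $\cT_t$ is anti-invariant, $\cT_t(\mu-\la S\ra)=\varepsilon_S\Theta_{E^S}(t)$. This proves \eqref{eq:exact}. Proposition \ref{prop:Z} gives $\ug(E^S)<\ug(E)$ for $S\neq\varnothing$. As $\cZ$ is bounded, only finitely many $E'$ satisfy $\ug(E')\le\ug(E)$. So the iteration stops, and we get \eqref{eq:finite}. Finally, $\cB_{E'}(t)=\cO(e^{\ug(E')t})$ for every $E'$. By \eqref{eq:finite}, the same bound holds for $\Theta_{E'}(t)$, which gives the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:exp}}\label{s53}
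The function $F_E$ is smooth and has polynomial growth. By Taylor's formula,
\[
e^{-\ug t}\cB_E(t)\sim t^{-r/2}\sum_{j\ge0}\frac{\Delta^jF_E(0)}{j!\,(2t)^j},
\]
with equality if $F_E$ is a polynomial, as it is when all $d_\alpha=2$. The Taylor series of $\pi_\fu(\Lambda+i\nu)\prod f_\alpha(\nu_\alpha)$ starts with
\[
\pi_\fu(\Lambda)\prod_{\alpha\in\Sigma_+}\kappa_\alpha\prod_{\alpha\in\Sigma_\sigma\cap\Sigma_+}\nu_\alpha^2,
\]
which has degree $2q$. So the terms with $j<q$ vanish. By Proposition \ref{prop:small} d), formula \eqref{eq:MM} applies to $\Sigma_\sigma$, and the term $j=q$ is $\ua t^{\ub}$. By Theorem \ref{thm:exact}, $\Theta_E$ has the same expansion as $\cB_E$. \qed

\section{Large-time behavior of the heat kernel}\label{S6}
This section proves Theorem \ref{thm:kernel}. For small $E$, we work far from the walls in Section \ref{s61}, and reach the walls in Section \ref{s62}. Section \ref{s63} reduces the general case to this one.

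\subsection{Far from the walls}\label{s61}
Assume that $E$ is small. In \eqref{eq:inv}, the measures concentrate at $\nu=0$ as $t\to\infty$, and their masses do not depend on $\sigma$. Hence, for each $g$,
\begin{equation}\label{eq:ratio}
p_t(g)/p_t(1)\longrightarrow\Phi(g).
\end{equation}
By Theorem \ref{thm:FJ}, $\wt\Phi\ge0$, and by Proposition \ref{prop:dual}, $\frac12\Delta^P\wt\Phi=\ug\wt\Phi$. For a unit vector $v$, the function $\la\wt\Phi v,v\ra$ is thus a nonnegative eigenfunction, equal to $1$ at $1$. By Harnack's inequality on the homogeneous space $P$, it is positive, and
\begin{equation}\label{eq:Harnack}
\big|\nabla\log\la\wt\Phi v,v\ra\big|\le C,\qquad\wt\Phi(x)\ge e^{-Cd(1,x)}.
\end{equation}

Put $\fa_R=\{H\in\fa:\la\alpha,H\ra\ge R\text{ for all simple }\alpha\}$.

\begin{prop}\label{prop:far}
There is $R>0$ such that if $H\in\fa_R$, $t\ge2$ and $|H|\le ct$, then $p_t(e^H)$ and $\Phi(e^H)$ are scalar on each $E_\sigma$, and
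\[
p_t(e^H)=p_t(1)\,e^{-|H|^2/2t}\,\Phi(e^H)\left(1+\cO\Big(\frac{1+|H|}t\Big)\right).
\]
\end{prop}
\begin{proof}
\emph{Step 1: Harish-Chandra's series.} Let $j(H)=\prod(2\sinh\la\alpha,H\ra)^{m_\alpha}$, the product being over all positive restricted roots, of multiplicities $m_\alpha$. By \cite[Section 9.1.2]{W} and Proposition \ref{prop:small}, the radial part of $-C^\fg$ on spherical functions is the sum of the scalar radial Laplacian of $X$, of $|\Lambda|^2$, and of
\[
u\longmapsto\sum_{\alpha\in\Sigma_+,\,d_\alpha=1}\frac{|\alpha|^2}{4\sinh^2\la\alpha,H\ra}\Big(\tau(J_\alpha)^2u+u\,\tau(J_\alpha)^2-2\cosh\la\alpha,H\ra\,\tau(J_\alpha)\,u\,\tau(J_\alpha)\Big).
\]
After conjugation by $j^{1/2}$, it becomes $\Delta+2\ug+\sum_{\eta\ne0}e^{-\la\eta,H\ra}\mathcal V_\eta$. Here $\eta$ runs over the sums of simple roots, and $\|\mathcal V_\eta\|$ grows at most polynomially.

Let $W_\eta$ be the group generated by the reflections in the simple roots which occur in $\eta$. By Proposition \ref{prop:small} b), $\tau(J_\alpha)\pr_\sigma\tau(J_\alpha)$ is a multiple of $\pr_{s_\alpha\sigma}$. So $\mathcal V_\eta\pr_\sigma$ is a combination of the $\pr_{w\sigma}$ with $w\in W_\eta$. The same holds for $\Gamma_\eta(\nu)\pr_\sigma$, where
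\[
\Gamma_0=1,\qquad\la\eta,\eta-2i\nu\ra\Gamma_\eta(\nu)=-\sum_{\eta'\ne0}\mathcal V_{\eta'}\Gamma_{\eta-\eta'}(\nu).
\]

Fix $H_0$ with $\la\alpha,H_0\ra=1$ for all simple $\alpha$. If $\epsilon_1>0$ is small and $|{\rm Im}\,\nu|\le\epsilon_1$, then $|\la\eta,\eta-2i\nu\ra|\ge|\eta|^2/2$. Since $\sum\|\mathcal V_\eta\|e^{-\la\eta,H_0\ra}$ converges, induction on $\eta$ shows that $\Gamma_\eta$ is holomorphic in this tube, and that $\|\Gamma_\eta(\nu)\|\le Ce^{\la\eta,H_0\ra}$ there.

The representations $\pi_{\sigma,\nu}$ and $\pi_{w\sigma,w\nu}$ are equivalent, so $\cE_\sigma(\nu,\cdot)=\cE_{w\sigma}(w\nu,\cdot)$. Harish-Chandra's expansion \cite[Sections 9.1.5--9.1.6]{W} therefore reads, for generic $\nu$,
\[
j(H)^{1/2}\cE_\sigma(\nu,e^H)=\sum_{w\in W}\bc_{w\sigma}(w\nu)\sum_\eta e^{\la iw\nu-\eta,H\ra}\,\Gamma_\eta(w\nu)\pr_{w\sigma}.
\]
We insert this in \eqref{eq:inv}, and use $|\bc_\sigma(\nu)|^2=\bc_{w\sigma}(w\nu)\bc_{w\sigma}(-w\nu)$. For $H\in\fa_2$, we get
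\begin{equation}\label{eq:series}
j(H)^{1/2}p_t(e^H)=c_0|W|e^{\ug t}\sum_{\sigma,\eta}\int_\fa e^{\la i\nu-\eta,H\ra-t|\nu|^2/2}\,\bc_\sigma(-\nu)^{-1}\,\Gamma_\eta(\nu)\pr_\sigma\,d\nu.
\end{equation}
In particular, $p_t(e^H)$ is scalar on each isotypic component, and by \eqref{eq:ratio} so is $\Phi(e^H)$.

\emph{Step 2: a convolution formula.} Let $\pi_\sigma$ be the product of the positive roots of $\Sigma_\sigma$. It is harmonic of degree $q$. By \eqref{eq:c}, after decreasing $\epsilon_1$,
\[
\bc_\sigma(-\nu)^{-1}=\pi_\sigma(-i\nu)\,b_\sigma(\nu),
\]
where $b_\sigma$ is holomorphic of polynomial growth in the tube, and $b_\sigma(0)>0$. Define $A_{\sigma,\eta}$ by
\[
\int_\fa A_{\sigma,\eta}(H')e^{-i\la\nu,H'\ra}dH'=e^{-|\nu|^2/2}\,b_\sigma(\nu)\,\Gamma_\eta(\nu)\pr_\sigma.
\]
Shifting the contour in the inverse Fourier transform gives $\|A_{\sigma,\eta}(H')\|\le Ce^{\la\eta,H_0\ra-\epsilon_1|H'|}$. Put $t'=t-1$. Since $\pi_\sigma$ is harmonic,
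\[
\int_\fa\pi_\sigma(-i\nu)e^{i\la\nu,H\ra-t'|\nu|^2/2}d\nu=(2\pi)^{r/2}\,t'^{\,\ub}\,\pi_\sigma(H)\,e^{-|H|^2/2t'}.
\]
So for some $c_1>0$, \eqref{eq:series} becomes
\begin{equation}\label{eq:conv}
j(H)^{1/2}p_t(e^H)=c_1t'^{\,\ub}e^{\ug t}\sum_{\sigma,\eta}e^{-\la\eta,H\ra}\int_\fa A_{\sigma,\eta}(H')\,\pi_\sigma(H-H')\,e^{-|H-H'|^2/2t'}dH'.
\end{equation}
Let $\Psi(H)$ be the sum in \eqref{eq:conv} with the Gaussian factor replaced by $1$.

\emph{Step 3: estimates.} Put $\omega_\sigma(H)=\prod_{\alpha\in\Sigma_\sigma\cap\Sigma_+}(1+|\la\alpha,H\ra|)$, and fix a component $E_{\sigma'}$. A term $(\sigma,\eta)$ acts on it only if $\sigma'=w\sigma$ for some $w\in W_\eta$. In that case $\omega_\sigma(H)=\omega_{\sigma'}(wH)$ and $|wH-H|\le C\la\eta,H\ra$. Hence
\begin{equation}\label{eq:cross}
|\pi_\sigma(H-H')|\le C(1+|H'|)^q(1+\la\eta,H\ra)^q\,\omega_{\sigma'}(H).
\end{equation}
Also $\la\eta,H_0-H\ra\le-\la\eta,H\ra/2$ on $\fa_2$. If $t\ge2$ and $|H|\le\epsilon_1t/4$, then
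\[
\left|e^{|H|^2/2t-|H-H'|^2/2t'}-1\right|\le C\,\frac{1+|H|}t\,(1+|H'|)^2e^{\epsilon_1|H'|/2}.
\]
By these bounds, on $E_{\sigma'}$ we have
\begin{equation}\label{eq:Psi}
j(H)^{1/2}p_t(e^H)=c_1t^{\ub}e^{\ug t-|H|^2/2t}\left(\Psi(H)+\cO\Big(\frac{1+|H|}t\Big)\omega_{\sigma'}(H)\right).
\end{equation}

Let $H\in\fa_R$. By \eqref{eq:cross}, the terms $\eta\ne0$ contribute $\cO(e^{-R/4})\omega_{\sigma'}(H)$ to $\Psi(H)$. The term $\eta=0$ contributes $(b_{\sigma'}(0)+\cO(1/R))\,\omega_{\sigma'}(H)$. For $R$ large, we thus have $|\Psi(H)|\ge c\,\omega_{\sigma'}(H)$, so the error in \eqref{eq:Psi} is a relative one.

Finally, let $t\to\infty$ with $H$ fixed. By \eqref{eq:ratio} and Theorem \ref{thm:exp}, we get $c_1j(H)^{-1/2}\Psi(H)=\frac{\ua}{\dim E}\Phi(e^H)$. Using Theorem \ref{thm:exp} once more for $p_t(1)$, we obtain the proposition.
\end{proof}

\subsection{Near the walls}\label{s62}

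\begin{prop}\label{prop:wall}
Let $E$ be small. If $t\to\infty$ and $d(x,P_K)/t\to0$, then as Hermitian forms,
\[
\wt p_t(x)=(1+o(1))\,p_t(1)\,e^{-d(x,P_K)^2/2t}\,\wt\Phi(x).
\]
\end{prop}
\begin{proof}
Each $x\in P$ lies in $K_\bC\cdot e^{x^+}$ for a unique $x^+$ in the closed positive chamber of $\fa$, and $|x^+|=d(x,P_K)$. By equivariance, the assertion depends only on $x^+$. So it holds when $x^+\in\fa_R$, by Proposition \ref{prop:far}.

The map $x\mapsto x^+$ is $1$-Lipschitz. Indeed, $\theta$ acts isometrically on $P$, and by \eqref{eq:Mostow}, $2x^+$ is the vector valued distance from $\theta x$ to $x$. That distance is $1$-Lipschitz in each variable.

Take $t_n\to\infty$, dominant $H_n$ with $|H_n|/t_n\to0$, and unit vectors $v_n\in E$. For $|s|<2$ and $x\in P$, put
\[
\varphi_n(x)=\frac{\la\wt\Phi(e^{H_n/2}\cdot x)v_n,v_n\ra}{\la\Phi(e^{H_n})v_n,v_n\ra},\qquad
u_n(s,x)=\frac{\la\wt p_{t_n+s}(e^{H_n/2}\cdot x)v_n,v_n\ra}{p_{t_n}(1)\,e^{-|H_n|^2/2t_n}\la\Phi(e^{H_n})v_n,v_n\ra}.
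\]
We must show that $u_n(0,1)\to1$. It is enough to find a subsequence with this property.

By \eqref{eq:Harnack}, the eigenfunctions $\varphi_n$ are locally bounded. We may assume that they converge locally uniformly to an eigenfunction $\varphi$, with $\varphi(1)=1$.

Choose $H_*\in\fa$ whose closed unit ball lies in $\fa_R$, and let $U\subset P$ be the open unit ball around $e^{H_*}$. For $x\in U$, the vector $(e^{H_n/2}\cdot x)^+$ is within distance $1$ of $H_n+H_*$, and so lies in $\fa_R$. We also have $|H_n|/t_n\to0$ and $p_{t_n+s}(1)/p_{t_n}(1)\to e^{\ug s}$. By the case already settled,
\[
u_n(s,x)\longrightarrow e^{\ug s}\varphi(x),\qquad|s|<2,\ x\in U.
\]

The $u_n$ are positive solutions of the heat equation on $P$. Since $u_n(1,e^{H_*})$ is bounded, the parabolic Harnack inequality shows that they are locally bounded on $(-2,1)\times P$. So a subsequence converges locally uniformly to a solution $u$. The functions $u(0,\cdot)$ and $\varphi$ are real analytic on $P$ and agree on $U$. Hence $u(0,1)=\varphi(1)=1$.
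\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}\label{s63}
Now $E$ is arbitrary. Let $\pr$ be the orthogonal projection onto $E_L$. By Schur's lemma, $\int_K\tau(k)\pr\tau(k)^{-1}dk=\dim E_L/\dim E$, so $\Phi_t(0)=1$. Since $d(x_k,P_{K_L})\le d(x_k,1)\le|V|$, \eqref{eq:Phibd} follows from \eqref{eq:Harnack} for $L$.

To prove \eqref{eq:kernel}, it is enough to work along a sequence with $t\to\infty$ and $|V|=o(t)$, and to show that the relative error tends to $0$. By \eqref{eq:Phibd}, $\Phi_t(V)\ge e^{-o(t)}$. Additive errors of norm $\cO(e^{(\ug-c')t})$, with $c'>0$, are therefore harmless. We call them \emph{negligible}. Fix a small $\delta>0$.

\emph{Step 1: localisation.} In \eqref{eq:FJ}, write $y=k\cdot e^Y$, with $k\in K$ and $Y\in\ft_0$ dominant. Then
\[
dy=\vol(K/T)\prod_{\alpha\in R_+(\fk)}\left(2\sinh\tfrac{\la\alpha,Y\ra}2\right)^2dY\,dk,\qquad\|\tau(y)\|=e^{\la\lambda,Y\ra}.
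\]
By \eqref{eq:grad}, $h_t(e^V,y)\le h_t(1,y)e^{o(t+|Y|)}$. By \eqref{eq:Abound}, \eqref{eq:h} and \eqref{eq:supp}, the norm of the integrand with respect to $dY\,dk$ is at most
\begin{equation}\label{eq:tail}
\exp\left(\ug t-\frac{|Y-t\Lambda|^2}{2t}+o(t+|Y|)\right).
\end{equation}
So the region $|Y-t\Lambda|\ge\delta t$ is negligible.

Put $\Omega=\{e^Y:Y\in i\fk_L,\ |Y-t\Lambda|<\delta t\}$. For $y=e^Y\in\Omega$, the eigenvalues of $\ad(Y)$ on $\fu$ are at least $ct$. If moreover $Y\in\ft_0$, then $Y$ is dominant for $\fk$ exactly when it is dominant for $\fk_L$. We compare the polar coordinates of $P_K$ and $P_{K_L}$. The extra roots give the Jacobian $\det(\Ad(y)|_{\fu_\fk})(1+\cO(e^{-ct}))$. Also $\|\tau(y)(1-\pr)\|\le e^{-ct}\|\tau(y)\|$ on $\Omega$. By \eqref{eq:tail} and \eqref{eq:tauL}, up to a negligible error, $p_t(e^V)$ equals
\begin{equation}\label{eq:loc}
\frac{\vol(K/T)}{\vol(K_L/T)}\int_K\tau(k)\left(\int_\Omega h_t(k^{-1}\cdot e^V,y)\,\chi(y)\,\tau_L(y)\,dy\right)\tau(k)^{-1}dk.
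\end{equation}

\emph{Step 2: replacing $P$ by $P_L$.} Write $k^{-1}\cdot e^V=n\cdot x_k$. Since $d(1,n\cdot1)\le2|V|$, we have $|\log n|\le Ce^{C|V|}=e^{o(t)}$. For $y\in\Omega$, $\Ad(y^{-1/2})$ contracts $\fu$ by a factor $e^{-ct}$. Hence $d(n^{-1}\cdot y,y)=\cO(e^{-ct})$, with a smaller $c$. By \eqref{eq:grad}, uniformly in $k$ and $y$,
\[
h_t(k^{-1}\cdot e^V,y)=h_t(x_k,n^{-1}\cdot y)=h_t(x_k,y)(1+o(1)).
\]

Write $x_k^{-1/2}\cdot y=e^{Y'}$, with $Y'\in\fl_0$. Since $\Lambda$ is central in $\fl$,
\[
|Y'-t\Lambda|=d(x_k,ye^{-t\Lambda})\le|V|+\delta t.
\]
We have $\chi(e^{Y'})=\chi(y)/\chi(x_k)$. For large $t$, it follows that
\[
\frac{\wA_\fg(Y')}{\wA_\fl(Y')}=\det\left(\frac{\ad(Y')}{2\sinh(\ad(Y')/2)}\Big|_\fu\right)=t^{\dim\fu}\,\pi_\fu(\Lambda)\,\frac{\chi(x_k)}{\chi(y)}\,(1+\cO(\delta)).
\]
By \eqref{eq:h}, we conclude that
\begin{equation}\label{eq:hL}
h_t(k^{-1}\cdot e^V,y)\,\chi(y)=\frac{\pi_\fu(\Lambda)}{(2\pi)^{\dim\fu}}\,e^{-(c_\fg-c_\fl)t/2}\,\chi(x_k)\,h^L_t(x_k,y)\,(1+\cO(\delta)).
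\end{equation}

\emph{Step 3: conclusion.} The integrand in \eqref{eq:loc} is nonnegative. So the scalar factor $1+\cO(\delta)$ in \eqref{eq:hL} gives upper and lower bounds of Hermitian forms. By \eqref{eq:tail} for $(L,E_L)$, and since $\chi(x_k)=e^{o(t)}$, we can then replace $\Omega$ by $P_{K_L}$ at a negligible cost. By Theorem \ref{thm:FJ} for $L$, up to a negligible error,
\[
p_t(e^V)=(1+\cO(\delta))\,c_2\,e^{-(c_\fg-c_\fl)t/2}\int_K\chi(x_k)\,\tau(k)\,\wt{p^L_t}(x_k)\,\tau(k)^{-1}dk,
\]
where $c_2>0$ depends only on $G$, the form, and $E$.

Since $d(x_k,P_{K_L})\le|V|=o(t)$, Proposition \ref{prop:wall} applies to $\wt{p_t^L}(x_k)$, uniformly in $k$. As $\delta$ is arbitrary, \eqref{eq:Phit} gives
\[
p_t(e^V)=(1+o(1))\,c_2\,e^{-(c_\fg-c_\fl)t/2}\,p^L_t(1)\,\frac{\dim E_L}{\dim E}\,\Phi_t(V).
\]
Dividing by the same formula for $V=0$, we obtain \eqref{eq:kernel}. \qed

\begin{thebibliography}{99}

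\bibitem{AJ} J.-Ph. Anker and L. Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces}, Geom. Funct. Anal. \textbf{9} (1999), 1035--1091.

\bibitem{AJ2} J.-Ph. Anker and L. Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces II}, in: Topics in probability and Lie groups: boundary theory, CRM Proc. Lecture Notes 28, Amer. Math. Soc., 2001.

\bibitem{Ba} R. Bamler, \emph{Stability of symmetric spaces of noncompact type under Ricci flow}, arXiv:1011.4267.

\bibitem{B} J.-M. Bismut, \emph{Hypoelliptic Laplacian and orbital integrals}, Ann. of Math. Studies 177, Princeton Univ. Press, 2011.

\bibitem{BS} J.-M. Bismut and S. Shen, \emph{Geometric orbital integrals and the center of the enveloping algebra}, Compos. Math. \textbf{158} (2022), 1189--1253.

\bibitem{Cam} R. Camporesi, \emph{The Helgason Fourier transform for homogeneous vector bundles over Riemannian symmetric spaces}, Pacific J. Math. \textbf{179} (1997), 263--300.

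\bibitem{Car} G. Carron, \emph{Estim\'ees des noyaux de Green et de la chaleur sur les espaces sym\'etriques}, Anal. PDE \textbf{3} (2010), no.~2.

\bibitem{FJ78} M. Flensted-Jensen, \emph{Spherical functions on a real semisimple Lie group. A method of reduction to the complex case}, J. Funct. Anal. \textbf{30} (1978), 106--146.

\bibitem{FJ80} M. Flensted-Jensen, \emph{Discrete series for semisimple symmetric spaces}, Ann. of Math. \textbf{111} (1980), 253--311.

\bibitem{HC} Harish-Chandra, \emph{Harmonic analysis on real reductive groups III. The Maass--Selberg relations and the Plancherel formula}, Ann. of Math. \textbf{104} (1976), 117--201.

\bibitem{He} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{LM} N. Lohou\'e and S. Mehdi, \emph{The Novikov--Shubin invariants for locally symmetric spaces}, J. Math. Pures Appl. \textbf{79} (2000), 111--140.

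\bibitem{Mac} I. G. Macdonald, \emph{Some conjectures for root systems}, SIAM J. Math. Anal. \textbf{13} (1982), 988--1007.

\bibitem{Ol} M. Olbrich, \emph{$L^2$-invariants of locally symmetric spaces}, Doc. Math. \textbf{7} (2002), 219--237.

\bibitem{Op} E. M. Opdam, \emph{Some applications of hypergeometric shift operators}, Invent. Math. \textbf{98} (1989), 1--18.

\bibitem{Sch} G. Schiffmann, \emph{Int\'egrales d'entrelacement et fonctions de Whittaker}, Bull. Soc. Math. France \textbf{99} (1971), 3--72.

\bibitem{SST} S. Shen, Y. Song and X. Tang, \emph{Heat kernel, large-time behavior, and representation theory}, arXiv:2503.00554.

\bibitem{SV} \v S. \v Spenko and M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem{V} D. A. Vogan, \emph{The algebraic structure of the representation of semisimple Lie groups I}, Ann. of Math. \textbf{109} (1979), 1--60.

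\bibitem{W} G. Warner, \emph{Harmonic analysis on semi-simple Lie groups II}, Springer, 1972.

\end{thebibliography}

\end{document}
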